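# A short proof of the uniqueness of capillary Gauss solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mei, Wang and Weng proved that a strictly convex capillary Gauss soliton in a half-space, with acute contact angle, is a spherical cap. We give a shorter proof that treats all dimensions at once. The only geometric inequality it quotes is Minkowski's first inequality, without the equality case. It needs no Alexandrov–Fenchel inequality, adapted frame or reverse Poincaré inequality. We also show that uniqueness fails for some obtuse angles.

## 1. Introduction

Write points of $\mathbb R^{n+1}$ as $x=(x',x_{n+1})$, and let $E=(0,\dots,0,1)$. For an angle $\theta$ put
$$c=\cos\theta,\qquad s=\sin\theta,\qquad S=\{x\in\mathbb S^n:x_{n+1}\ge c\},\qquad \ell(x)=1-cx_{n+1}.$$
Let $\nabla$ and $d\sigma$ be the connection and measure of the round sphere, and let $\mu$ be the outward conormal of $\partial S$.

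A *strictly convex capillary hypersurface* is a smooth compact hypersurface $\Sigma\subset\{x_{n+1}\ge0\}$ with positive principal curvatures that bounds a convex body together with the plane $\{x_{n+1}=0\}$, and whose outer normal $\nu$ satisfies $\nu_{n+1}=c$ on $\partial\Sigma$. The model is the cap $S-cE$, with support function $\ell$.

**Theorem 1.** *Let $n\ge1$ and $0<\theta\le\pi/2$.*

*(a) If $h\in C^\infty(S)$ satisfies $h>0$, $\nabla^2h+hI>0$ and*
$$h\det(\nabla^2h+hI)=\ell\ \text{ in }S,\qquad \partial_\mu h=h\cot\theta\ \text{ on }\partial S,\tag{1}$$
*then $h=\ell$.*

*(b) Let $\Sigma$ be a strictly convex capillary hypersurface with position vector $X$ and Gauss curvature $K=\lambda\langle X-p,\nu\rangle/\ell(\nu)$, where $\lambda>0$ and $p_{n+1}=0$. Then $\Sigma=p+\lambda^{-1/(n+1)}(S-cE)$.*

### Previous work

Closed Gauss solitons were classified by Andrews [2] for $n=2$ and by Choi and Daskalopoulos [3] in higher dimensions. Ivaki and Milman [6] gave a short proof by inserting the coordinate functions into the local Brunn–Minkowski inequality. Hu and Ivaki [5] refined the last step of that proof.

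Mei, Wang and Weng conjectured the capillary statement for all $\theta\in(0,\pi)$ [8, Conjecture 1.2] and proved it for $\theta<\pi/2$ [9, Theorems 1.1 and 1.2]. I know of no other proof. The recent uniqueness theorem for cone-volume measures [7] requires the centroid to be at the origin, which is not known in advance for a soliton joined to its mirror image.

### What is new

The new contribution is a simpler proof. It keeps the Ivaki–Milman strategy, and it takes from [9] the choice of test functions and a Hardy inequality, reproved here as Lemma 3. The other three components of [9] are removed.

1. **The capillary Alexandrov–Fenchel inequality.** In [9] this theorem is imported from [10], proved separately for $n=1$, and used to obtain a Poincaré inequality for Neumann functions. We apply Minkowski's first inequality to a *radial* perturbation of $\Sigma$, which need not be convex or keep its contact angle. This gives the Poincaré inequality for all functions, so no Neumann condition has to be checked.

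2. **The adapted frame and its completeness identities.** We observe that the test functions are, up to a constant factor in the last one, the coordinates of a normal displacement of $\Sigma$. Their energy then follows from Pythagoras' theorem.

3. **The moment estimate, the reverse Poincaré inequality and the Alexandrov–Fenchel equality case.** We absorb the means of the test functions into a translation, as Hu and Ivaki [5] do in the closed case. An integration by parts then finishes the proof.

No result of [9] is assumed. Section 5, which is not needed for Theorem 1, records a stability estimate and a counterexample for obtuse angles.

## 2. The support function

Assume $0<\theta\le\pi/2$ and put $\rho=x_{n+1}-c$. On $S$ we have
$$\ell+c\rho=s^2,\qquad s^2|x'|^2+\rho^2=\ell^2.\tag{2}$$

For $k\in C^\infty(S)$, the map $X_k=\nabla k+kx$ has differential $A[k]=\nabla^2k+kI$. Linear functions have $A[k]=0$, so $A[\ell]=I$ and $A[\rho]=-cI$. On $\partial S$ we have $E=cx-s\mu$, and hence
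$$\langle X_k,E\rangle=ck-s\,\partial_\mu k.\tag{3}$$
Thus the Robin condition in (1) says that $X_k(\partial S)$ lies in the horizontal plane. It holds for $\ell$ and for $\langle a,x'\rangle$, $a\in\mathbb R^n$.

Call $h\in C^\infty(S)$ *admissible* if $h>0$, $A[h]>0$ and $h$ satisfies the Robin condition. Fix such an $h$, and write $X=X_h$, $A=A[h]$ and $z=\langle X,E\rangle$. It is standard that $X$ is the inverse Gauss map of the curved part of the boundary of the convex body
$$\Omega=\{Y:\ Y_{n+1}\ge0,\ \langle Y,x\rangle\le h(x)\text{ for all }x\in S\}.$$

For completeness, here is the verification. Any $x,y\in S$ are joined by a unit-speed geodesic $\gamma:[0,d]\to S$ with $d\le\pi$. Since $x=\gamma\cos t-\dot\gamma\sin t$, differentiating $\langle X(\gamma(t)),x\rangle$ gives
$$h(x)-\langle X(y),x\rangle=\int_0^d\langle A\dot\gamma,\dot\gamma\rangle\sin t\,dt,\tag{4}$$
which is positive for $y\ne x$. Also $\nabla z=A\nabla x_{n+1}$, so $z$ increases from $0$ along each meridian from $\partial S$ to $E$. Hence $X$ embeds $S$ in $\partial\Omega$, with outer normal $x$. Conversely, let $Y\in\partial\Omega$ with $Y_{n+1}>0$. The function $h-\langle Y,\cdot\rangle$ attains its minimum $0$ at some $x\in S$. If $x\in\partial S$, its outward derivative would be $Y_{n+1}/s>0$ by (3), which is impossible. So $x$ is interior and $Y=X(x)$.

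Finally, define
$$dV=h\det A\,d\sigma,\qquad \Gamma(f)=h\langle A^{-1}\nabla f,\nabla f\rangle .$$
Integrals are over $S$ unless indicated. The area element of $X(S)$ is $\det A\,d\sigma$, so the divergence theorem gives $\int dV=(n+1)|\Omega|$.

## 3. Two inequalities

Minkowski's first inequality [11, Theorem 7.2.1] states that convex bodies $\Omega,L\subset\mathbb R^{n+1}$ satisfy
$$\frac1{(n+1)|\Omega|}\int_{\partial\Omega}h_L(\nu)\,d\mathcal H^n\ \ge\ \Big(\frac{|L|}{|\Omega|}\Big)^{1/(n+1)},\tag{5}$$
where $h_L$ is the support function of $L$. The next lemma is its infinitesimal form; for closed hypersurfaces see [1, 4].

**Lemma 2.** *If $f\in C^\infty(S)$ and $\int f\,dV=0$, then $\int\Gamma(f)\,dV\ge n\int f^2\,dV$.*

*Proof.* Let a bar denote the average with respect to $dV$. For small $\varepsilon>0$, let $L$ be the convex hull of
$$\{tX(y):\ y\in S,\ 0\le t\le1+\varepsilon f(y)\}.$$
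By (4) and $h>0$, the map $(t,y)\mapsto tX(y)$ is injective for $t>0$. Its Jacobian is $t^nh\det A$. Therefore $|L|/|\Omega|\ge\overline{(1+\varepsilon f)^{n+1}}$, and the right side of (5) is at least
$$1+\tfrac n2\varepsilon^2\,\overline{f^2}+O(\varepsilon^3).$$

For $x\in S$ we have
$$h_L(x)-(1+\varepsilon f(x))h(x)=\max_{y\in S}\Big[\varepsilon h(x)\big(f(y)-f(x)\big)-(1+\varepsilon f(y))\big(h(x)-\langle X(y),x\rangle\big)\Big].$$
Write $y=\exp_xw$ along the geodesic in (4). By (4), the bracket is at most $C\varepsilon|w|-\delta|w|^2$, with $C,\delta>0$ independent of $x,y,\varepsilon$. It vanishes at $w=0$, so a maximizer has $|w|=O(\varepsilon)$. For such $w$, again by (4), the bracket equals
$$\varepsilon h\langle\nabla f,w\rangle-\tfrac12\langle Aw,w\rangle+O(\varepsilon^3)\ \le\ \tfrac12\varepsilon^2h\,\Gamma(f)+O(\varepsilon^3).$$
Thus $h_L/h\le1+\varepsilon f+\frac12\varepsilon^2\Gamma(f)+O(\varepsilon^3)$ uniformly on $S$.

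The flat face of $\Omega$ contributes nothing to (5), because $h_L(-E)=0$. So the left side of (5) is
$$\overline{h_L/h}\ \le\ 1+\tfrac12\varepsilon^2\,\overline{\Gamma(f)}+O(\varepsilon^3).$$
Compare the two bounds and let $\varepsilon\to0$. ∎

**Lemma 3** (cf. [9, Lemma 3.5]). *If $g\in C^\infty(S)$ vanishes on $\partial S$, then*
$$\int\Gamma(g)\,dV\ge\int\Big(n+\frac{ch}{\rho}\operatorname{tr}A^{-1}\Big)g^2\,dV.$$

*Proof.* Since $A$ is a Codazzi tensor, its cofactor tensor $U=(\det A)A^{-1}$ is divergence-free. So $\psi=\rho/h$ satisfies
$$-\operatorname{div}(h^2U\nabla\psi)=\operatorname{tr}\big(U(\rho A-hA[\rho])\big)=(n\rho+ch\operatorname{tr}A^{-1})\det A.$$
The quotient $q=g/\psi$ is smooth on $S$, because $\nabla\rho\ne0$ on $\partial S$. Picone's identity reads
$$\langle U\nabla g,\nabla g\rangle-\langle U\nabla\psi,\nabla(qg)\rangle=\psi^2\langle U\nabla q,\nabla q\rangle\ge0.$$
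Multiply by $h^2$ and integrate by parts with respect to $d\sigma$. There is no boundary term, since $qg=hg^2/\rho$ vanishes on $\partial S$. ∎

## 4. Proof of Theorem 1

Steps 1–3 hold for every admissible $h$.

**Step 1: a normal displacement.** Put
$$g=z/\ell,\qquad P=X+cg\,x.$$
Then $g=0$ on $\partial S$, and $P_{n+1}=g\ell+cgx_{n+1}=g$. So $P=(P',g)$.

At a point of $S$, choose an orthonormal basis with $Ae_i=r_ie_i$. Then $\partial_iP=(r_i+cg)e_i+c(\partial_ig)x$. Taking squared lengths gives
$$|\partial_iP'|^2+s^2(\partial_ig)^2=(r_i+cg)^2\le s^2\Big(\frac{r_i^2}{\ell}+\frac{cg^2}{\rho}\Big)$$
in the interior of $S$. The inequality is Cauchy–Schwarz, using $c\ge0$ and $\ell+c\rho=s^2$. Multiply by $h/r_i$ and sum over $i$:
$$\sum_{\alpha=1}^n\Gamma(P_\alpha)+s^2\Big(\Gamma(g)-\frac{ch}{\rho}\,g^2\operatorname{tr}A^{-1}\Big)\le s^2\,\frac h\ell\operatorname{tr}A.$$
Let $a\in\mathbb R^n$ be the $dV$-average of $P'$. Integrate, applying Lemma 2 to each $P_\alpha-a_\alpha$ and Lemma 3 to $g$:
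$$n\int\big(|P'-a|^2+s^2g^2\big)\,dV\le s^2\int\frac h\ell\operatorname{tr}A\,dV.\tag{6}$$

**Step 2: a translation.** Define $v$ by $h=\ell v+\langle a,x'\rangle$. Since $\langle P,x\rangle=h+cg$, we have
$$\ell v=\langle P'-a,x'\rangle+g\rho.$$
Cauchy–Schwarz and (2) give $s^2v^2\le|P'-a|^2+s^2g^2$. So (6) implies
$$n\int v^2\,dV\le\int\frac h\ell\operatorname{tr}A\,dV.\tag{7}$$

**Step 3: integration by parts.** We have $\operatorname{tr}A=(\Delta+n)h$. The operator $\Delta+n$ is symmetric on functions satisfying the Robin condition, and it annihilates $\langle a,x'\rangle$. Also $\partial_\mu v=0$, since $\ell v$ and $\ell$ both satisfy the Robin condition. Finally, $(\Delta+n)\ell=n$ gives
$$\ell(\Delta+n)(\ell v)=\operatorname{div}(\ell^2\nabla v)+n\ell v.$$
Hence
$$\int h\operatorname{tr}A\,d\sigma=\int\ell v\,(\Delta+n)(\ell v)\,d\sigma=n\int\ell v^2\,d\sigma-\int\ell^2|\nabla v|^2\,d\sigma.\tag{8}$$

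**Step 4: conclusion.** Equation (1) says that $dV=\ell\,d\sigma$. Then (7) and (8) give $\int\ell^2|\nabla v|^2d\sigma\le0$, so $v$ is constant. Thus $A=vI$ with $v>0$, and (1) becomes
$$v^n\big(v\ell+\langle a,x'\rangle\big)=\ell.$$
Taking $x=E$ gives $v=1$, and then $a=0$. This proves (a).

For (b), replace $\Sigma$ by $\lambda^{1/(n+1)}(\Sigma-p)$, so that $p=0$ and $\lambda=1$. The Gauss map is a diffeomorphism of $\Sigma$ onto $S$ ([10, Lemma 2.2]; for $n=1$, the normal angle is monotone). Its inverse is $X_h$, where $h=\langle X,\nu\rangle$, and we have $A[h]>0$ and $K=1/\det A[h]$. The soliton equation gives $h=\ell K>0$ and $h\det A[h]=\ell$, and (3) gives the Robin condition. By (a), $h=\ell$, so $\Sigma=X_\ell(S)=S-cE$. ∎

## 5. Two complements

**Stability.** Suppose $h$ is admissible and $m\le h\det A/\ell\le M$ for positive constants $m,M$. Both integrands in (7) are nonnegative, so (7) and (8) give
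$$\int\ell^2|\nabla v|^2\,d\sigma\le n\Big(1-\frac mM\Big)\int\ell v^2\,d\sigma .$$
This is a capillary counterpart of the basic estimate in [5].

**Obtuse angles.** Some restriction on $\theta$ is necessary: the conjecture of [8] does not hold on all of $(0,\pi)$.

**Proposition 4.** *For $n=1$ there are angles $\theta<\pi$, arbitrarily close to $\pi$, that admit a non-circular strictly convex capillary Gauss soliton.*

*Proof.* Write $x=(\sin t,\cos t)$, $\ell=1-\cos\theta\cos t$ and $h=\ell u$. With primes now denoting $t$-derivatives, (1) becomes
$$(\ell^2u')'=\ell(u^{-1}-u),\qquad u'(\pm\theta)=0.$$
Let $u_{b,\theta}$ be the even solution of the differential equation with $u(0)=b$. Then $u_{1,\theta}\equiv1$, and $w_\theta=\partial_bu_{b,\theta}|_{b=1}$ solves
$$(\ell^2w')'+2\ell w=0,\qquad w(0)=1,\quad w'(0)=0.$$
The polar angle $\varphi_\theta(t)$ of $(w_\theta,-\ell^2w_\theta')$, normalized by $\varphi_\theta(0)=0$, satisfies $\varphi'=2\ell\cos^2\varphi+\ell^{-2}\sin^2\varphi>0$.

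For $\theta=\pi$, the function $k=\ell w_\pi$ solves $k''+(1+1/\ell)k=0$ on $[0,\pi)$, and $1/\ell\ge2(\pi-t)^{-2}$. Since $2>1/4$, Sturm comparison with Euler's equation shows that $k$ has infinitely many zeros. Thus $\varphi_\pi(t)\to\infty$ as $t\to\pi$. Monotonicity in $t$ and continuous dependence on $\theta$ then give $\varphi_\theta(\theta)\to\infty$ as $\theta\to\pi$. Hence $w_\theta'(\theta)$ has opposite signs at two angles $\theta_1<\theta_2<\pi$, as close to $\pi$ as we wish.

Fix $b\ne1$ sufficiently close to $1$. For all $\theta\in[\theta_1,\theta_2]$, the solution $u_{b,\theta}$ exists and is positive on $[-\theta,\theta]$, and
$$u_{b,\theta}'(\theta)=(b-1)w_\theta'(\theta)+O\big((b-1)^2\big).$$
By the intermediate value theorem, $u_{b,\theta}'(\theta)=0$ for some $\theta\in(\theta_1,\theta_2)$. This gives a solution of (1).

The corresponding curve $X=X_h$ is symmetric about the vertical axis, and $dX/dt=u^{-1}(\cos t,-\sin t)$. On $[0,\theta]$ its height decreases to $0$. Its first coordinate increases from $0$ and then decreases to $h(\theta)/\sin\theta>0$. So it is an embedded strictly convex capillary arc. Its curvature $u$ is not constant, because the only positive constant solution is $1\ne b$. ∎
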